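# Integrable Coupled Nonlinear Schrödinger Equations with Any Number of Components

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We classify the integrable phase-invariant systems $iu_t+u_{xx}=F(u,u_x)$ for any number of components, where $F$ is an arbitrary power series beginning with cubic terms. They correspond one-to-one to the solutions of a classical Yang–Baxter equation for the cubic coefficients. Each solution determines a unique $F$. This $F$ converges, and the equation has an infinite hierarchy of analytic local symmetries. When higher derivatives are allowed in $F$, the same Yang–Baxter equation gives the classification up to formal changes of variables. We solve it in the $U(N)$-invariant first-order case. We also obtain an integrable saturable system that is not the Manakov system in other variables, together with its multisolitons.

## 1. Introduction

Elim [1] used the Zakharov–Shabat dressing method to derive two integrable coupled nonlinear Schrödinger (NLS) equations, one of which has a saturable nonlinearity. Both are the Manakov system [2] in other variables. The substitution is $q_j=1/u_j$ for his type I and $q=u/\sqrt{1+s|u|^2}$ for his type II, once the missing field factors are restored in his eq. (1.5c). This raises two questions: which coupled NLS equations are integrable, and which of them are really different?

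We answer both for the equations
$$iu_t+u_{xx}=F,\qquad u\in\mathbb C^N. \tag{1.1}$$
Here $F=\sum_{n\ge2}F_n$ is a formal series. Each $F_n$ is a differential polynomial with constant coefficients, of degree $n$ in $u$ and degree $n-1$ in $\bar u$. We call (1.1) *first order* if $F$ involves only $u$, $u_x$ and their conjugates.

A *symmetry with dispersion* $\Omega$ is a commuting flow $iu_\tau=\Omega(-i\partial_x)u+G$, where $\Omega$ is a real polynomial and $G$ is a series of the same kind as $F$. We call (1.1) *integrable* if it has one symmetry with $\deg\Omega\ge3$. Two equations are *equivalent* if they are related by a change $u\mapsto u+\Phi$, with $\Phi$ again a series of this kind.

Insert $u=\xi_1e^{ik_1x}+\xi_2e^{ik_2x}$ and $\bar u=\eta e^{-ik_2x}$ into $F_2$, where $\eta$ is an independent covector. Write the term trilinear in $\xi_1,\xi_2,\eta$ as
$$(I\otimes\eta)\,R(k_1,k_2)\,(\xi_1\otimes\xi_2)\,e^{ik_1x}.$$
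This defines a polynomial $R$ with values in $\mathrm{End}(\mathbb C^N\otimes\mathbb C^N)$. It satisfies $R(k,k)=R(k,k)P$, where $P$ exchanges the two factors. We call any matrix polynomial with this property *admissible*.

Let $R^\dagger$ be obtained by taking the adjoint of each coefficient, and let $R_{ij}=R(k_i,k_j)$ act on factors $i,j$ of $(\mathbb C^N)^{\otimes3}$. The basic condition is
$$\begin{aligned}\mathcal Y:={}&(k_3-k_2)[R_{12},R_{13}]+(k_3-k_1)(R_{12}R_{23}-R^\dagger_{23}R_{12})\\&+(k_2-k_1)(R_{13}R_{32}-R^\dagger_{32}R_{13})=0.\end{aligned}\tag{1.2}$$
If $R=R^\dagger$ and $r=R/(k_1-k_2)$, this is the non-skew classical Yang–Baxter equation [3]
$$[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{32},r_{13}]=0.\tag{1.3}$$

**Theorem 1.** *The map $F\mapsto R$ induces a bijection from the equivalence classes of integrable equations (1.1) onto the admissible solutions of (1.2). Every integrable equation has commuting symmetries with all real dispersions.*

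**Theorem 2.** *The map $F\mapsto R$ is a bijection from the integrable first-order equations onto the admissible solutions of (1.2) of degree at most $1$ in $k_1$ and at most $2$ in $k_2$. For each such equation, $F$ converges near zero. For every $j\ge2$, the nonlinear part of its symmetry with dispersion $k^j$ has order at most $j-1$ and converges near zero.*

For each $N$, the integrable first-order equations are therefore parametrized by a finite-dimensional real algebraic set defined by quadratic equations. One of them is, for $\mu,s>0$,
$$iu_t+u_{xx}+\frac{2\mu|u|^2u}{1+s|u|^2}=\frac{4is\,\mathrm{Im}(\bar u\cdot u_x)}{1+s|u|^2}\,u_x+2s\left(|u_x|^2-\frac{s|\bar u\cdot u_x|^2}{1+s|u|^2}\right)u.\tag{1.4}$$
It has the saturable nonlinearity of [1] and tends to the Manakov system as $s\to0$, but it is not equivalent to that system.

For $N=1$, Mikhailov, Shabat and Yamilov [4] classified the first-order equations without assuming phase invariance. The classifications known to us for $N\ge2$ assume a polynomial nonlinearity of prescribed shape:

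- Zakharov and Schulman [5], and recently Masaki [6], treat two cubic equations.
- Svinolupov [7] relates cubic systems without derivatives, including those of Fordy and Kulish [8], to Jordan pairs.
- Olver and Sokolov [9] and Sokolov and Wolf [10] list homogeneous polynomial matrix and vector systems.

Theorems 1 and 2 assume no polynomial form, scaling weight, internal symmetry beyond the phase, or Hamiltonian structure.

Several tools come from earlier work. The symbolic method and its use of the Jacobi identity follow Sanders and Wang [11]. Resonance conditions for integrability go back to [5], and the exponential series to Rosales [12]. Fixing higher couplings by large-momentum limits is a technique from two-dimensional field theory [13]. Our residue formula is a classical analogue of the residue equation for form factors [14].

Section 2 proves the two theorems. Section 3 gives explicit families, including (1.4). Section 4 constructs solutions, and Section 5 contains concluding remarks.

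## 2. The Method for General Coupled NLS Equations

### 2.1 The Symbols

Insert $u=\sum_{i=1}^n\xi_ie^{ik_ix}$ and $\bar u=\sum_{j=2}^n\eta_je^{-il_jx}$ into $F_n$. The coefficient linear in every amplitude is the *symbol* $K_n(k_1,\dots,k_n;l_2,\dots,l_n)$. It is a polynomial, symmetric in the pairs $(k_i,\xi_i)$ and in the pairs $(l_j,\eta_j)$, and every such polynomial is a symbol.

An equation is first order exactly when all its symbols have degree at most one in each variable. The equation for $\bar u$ has the conjugate symbols, with the roles of $k$ and $l$ exchanged.

Define $l_1$ by $\sum_{i=1}^n(k_i-l_i)=0$, and put
$$\Delta_\Omega=\sum_{i=1}^n\big(\Omega(k_i)-\Omega(l_i)\big),\qquad \Delta_j=\Delta_{k^j}.$$
If flows $K$ and $S$ have dispersions $\omega$ and $\Omega$, the $n$-th term of their commutator is
$$\Delta_\omega S_n-\Delta_\Omega K_n+B_n,\tag{2.1}$$
where $B_n$ depends only on lower terms. A symmetry of (1.1) is thus determined by its dispersion. A change $u\mapsto u+\Phi_n$ adds $\Delta_2\Phi_n$ to $K_n$ and leaves lower terms unchanged.

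Single out $z=k_i$ and $l=l_n$. Let $p=\sum k-\sum l$ and $e=\sum k^2-\sum l^2$, summed over the other arguments of the symbol. Then
$$\Delta_2=2(z-l)(l-p)+e-p^2.\tag{2.2}$$
For $n=2$ this is $-2(k_1-l_2)(k_2-l_2)$, which divides every $\Delta_\Omega$. For $n\ge3$, the polynomial $e-p^2$ is nonzero.

By definition, $R$ is the value of $K_2$ at $l_2=k_2$. Hence $R$ is invariant under equivalence, and by symmetry it determines $K_2$ modulo $\Delta_2$. Every admissible $R$ comes from the polynomial symbol
$$K_2=\frac{(l_2-k_1)R(k_1,k_2)-(l_2-k_2)R(k_2,k_1)P}{k_2-k_1},\tag{2.3}$$
with the second output factor contracted with $\eta_2$. This symbol is first order exactly when $R$ satisfies the degree bounds of Theorem 2. Every first-order cubic symbol has this form.

**Lemma 1.**

(a) *For $n\ge3$, $\Delta_2$ is irreducible and does not divide $\Delta_\Omega$ when $\deg\Omega\ge3$.*

(b) *For $n\ge4$, $\Delta_4$ is not a zero divisor modulo $(\Delta_2,\Delta_3)$.*

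(c) *For $n=3$, $(\Delta_2,\Delta_3)$ is the ideal of the six subspaces on which $l$ is a permutation of $k$.*

*Proof.* Irreducibility is clear from (2.2). On $\Delta_2=0$ there is a branch with $z\to\infty$ and $z-l\sim(p^2-e)/2z$. Along it $\Delta_\Omega$ grows like $z^{\deg\Omega-2}$. This proves (a).

In $\mathbb C^{2n}$, the homogeneous polynomials $\Delta_1,\dots,\Delta_n$ vanish exactly when $l$ is a permutation of $k$. This set has codimension $n$, so they form a regular sequence. This proves (b).

For $n=3$ the quotient ring is free of rank six over $\mathbb C[k]$, and its generic fibre consists of six distinct points. It is therefore reduced, which proves (c). ∎

### 2.2 The Yang–Baxter Condition

**Lemma 2.** *Let $\omega=k^2$ and $S_2=(\Delta_\Omega/\Delta_2)K_2$. On the subspace $l_i=k_i$,*
$$B_3=-\tfrac12\,\Omega'[k_1,k_2,k_3]\,\mathcal Y,$$
*where the bracket is the second divided difference and factors 2 and 3 are contracted with $\eta_2,\eta_3$.*

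*Proof.* Put $\varpi=\Delta_\Omega/\Delta_2$ for a cubic symbol. Each of the nine terms of $B_3$ is obtained by inserting one cubic symbol into a slot of another. It carries the weight $\varpi_{\rm outer}-\varpi_{\rm inner}$, with an extra minus sign for a $\bar u$-slot.

On $l=k$, the inner and outer values of $\Delta_\Omega$ agree up to sign, and those of $\Delta_2$ agree up to the same sign. The weight therefore vanishes unless the inner $\Delta_2$ is zero. This removes three terms.

In the other six terms, $\varpi$ takes the values
$$\varpi_{ij}=\frac{\Omega'(k_i)-\Omega'(k_j)}{2(k_i-k_j)}.$$
The pair of waves numbered 3 can act on $\xi_1$, on $\xi_2$ or on $\eta_2$. This gives
$$B_3=(\varpi_{12}-\varpi_{13})R_{12}R_{13}+(\varpi_{12}-\varpi_{23})(R_{12}R_{23}-R_{23}^\dagger R_{12})+(2\leftrightarrow3).$$
Finally, $\varpi_{13}-\varpi_{12}=\frac12(k_3-k_2)\Omega'[k_1,k_2,k_3]$ and $\varpi_{23}-\varpi_{12}=\frac12(k_3-k_1)\Omega'[k_1,k_2,k_3]$. ∎

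*Proof of Theorem 1.*

**Necessity.** Suppose that (1.1) is integrable. For $n=2$, (2.1) forces $S_2=(\Delta_\Omega/\Delta_2)K_2$. For $n=3$, it forces $B_3=0$ on $l=k$. Since $\deg\Omega\ge3$, Lemma 2 gives (1.2).

**Existence.** Let $R$ be an admissible solution. We construct commuting flows $K^{(j)}$ with dispersions $k^j$, $j\ge2$. Take $K_2$ from (2.3) and set $K_2^{(j)}=(\Delta_j/\Delta_2)K_2$.

Suppose that the flows commute below order $n\ge3$, and let $B^{ij}$ be the $n$-th terms of their commutators. The Jacobi identity gives
$$\Delta_hB^{ij}+\Delta_iB^{jh}+\Delta_jB^{hi}=0.\tag{2.4}$$
Adding $n$-th terms $Z^j$ to the flows changes $B^{ij}$ by $\Delta_iZ^j-\Delta_jZ^i$.

We claim that $B^{23}\in(\Delta_2,\Delta_3)$.

- For $n=3$, it vanishes on $l=k$ by Lemma 2. By symmetry it vanishes on all six subspaces, so Lemma 1(c) applies.
- For $n\ge4$, use (2.4) with indices $2,3,4$ and Lemma 1(b).

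We can thus choose $Z^2,Z^3$ so that $B^{23}=0$. Averaging over permutations makes them symbols.

Now (2.4) gives $\Delta_2B^{3j}=\Delta_3B^{2j}$. By Lemma 1(a), $\Delta_2$ divides $B^{2j}$, so a choice of $Z^j$ makes $B^{2j}=0$. Then (2.4) gives $\Delta_2B^{ij}=0$ for all $i,j$. This completes the induction. Phase rotation and translation supply the dispersions $1$ and $k$.

**Uniqueness.** Let $K$ have a symmetry $S$ with $\deg\Omega\ge3$. Let $K'$ be the equation just constructed from the same $R$, and let $S'$ be its symmetry with dispersion $\Omega$. The difference $K_2-K_2'$ is divisible by $\Delta_2$.

If $K$ and $K'$ agree below order $n\ge3$, then so do $S$ and $S'$, and
$$\Delta_2(S_n-S_n')=\Delta_\Omega(K_n-K_n').$$
By Lemma 1(a), $\Delta_2$ divides $K_n-K_n'$. Changes $u\mapsto u+\Phi_n$ remove these differences one after another. Hence $K$ is equivalent to $K'$ and inherits all its symmetries. ∎

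The last argument also proves injectivity in Theorem 2. A difference of first-order symbols has degree at most one in $l_n$, while $\Delta_2$ has degree two. So the difference must vanish.

### 2.3 The Dressing Series

Start from waves $\xi_ie^{i(k_ix-k_i^2t)}$ in $u$ and $\eta_je^{-i(l_jx-l_j^2t)}$ in $\bar u$, with generic wave numbers. Solve (1.1) as a series in the amplitudes. Let $J_n$ be the coefficient in $u$ that is multilinear in $n$ waves of the first kind and $n-1$ of the second. Then $J_1$ is the identity, and
$$\Delta_2J_n=K_n+M_n.\tag{2.5}$$
Here $M_n$ is a sum over partitions of the waves into blocks. Each term is a symbol $K_m$ with $2\le m<n$, evaluated at the total wave numbers of the blocks. It is applied to the coefficients $J$, or their conjugates, of those blocks.

If $S$ is a symmetry with dispersion $\Omega$, the same coefficients satisfy
$$\Delta_\Omega J_n=S_n+M_n^S,\tag{2.6}$$
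where $M_n^S$ is formed in the same way from $S$. To see this, give each wave its linear $\tau$-dependence. The defect in the $\tau$-equation solves the linearization of (1.1) and has no linear term. Its lowest term is annihilated by $\Delta_2$, so it is zero.

The degree of a rational function in one variable will mean the degree of its numerator minus that of its denominator.

**Lemma 3.** *Let $R$ be as in Theorem 2. Its equivalence class contains a first-order equation. For this equation and all $n\ge2$:*

(H) *$J_n\prod_{i,j}(k_i-l_j)$ is a polynomial, and $J_n$ has degree at most $0$ in each $k_i$ and at most $-1$ in each $l_j$.*

*Here and below, $j$ runs from $2$ to $n$.*

*Proof.* For $n=2$, use (2.3). Let $n\ge3$, and assume that the symbols below order $n$ are first order and that (H) holds there.

Each wave belongs to just one block. Hence $M_n$ has only simple poles, at $k_i=l_j$, and has degree at most one in each variable. The function $M_n^S$ also has only such poles. Equations (2.5) and (2.6), with $\Omega=k^3$, give
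$$\Delta_3(K_n+M_n)=\Delta_2(S_n+M_n^S).$$
By Lemma 1(a), $\Delta_2$ divides the numerator of $K_n+M_n$.

Divide $K_n$ by $\Delta_2$ as a polynomial in $l=l_n$. The leading coefficient of $\Delta_2$ is $-2$, so the remainder $A_0+A_1l$ is polynomial in all variables. At the two roots $l^\pm$ of $\Delta_2$,
$$A_0+A_1l^\pm=-M_n(l^\pm).\tag{2.7}$$
We show that $A_0$ and $A_1$ have degree at most one in every other variable $z$. Fix the remaining variables generically and let $z\to\infty$.

*Case $z=l_j$.* The roots satisfy $l^\pm\sim e^{\pm2\pi i/3}z$. The denominator of $M_n$ is a function of $z$ times a function of $l$. Thus $M_n(l^\pm)=\nu zl^\pm+O(z)$, with the same $\nu$ for both roots. Equation (2.7) gives $A_1=-\nu z+O(1)$ and $A_0=O(z)$.

*Case $z=k_i$.* By (2.2), $l^-\to p$ and $z-l^+\sim(p^2-e)/2z$. Generically $p$ is not a pole, so $M_n(l^-)=O(z)$. At $l^+$ there are two kinds of terms.

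- If $z$ and $l$ lie in different blocks, the coefficients $J$ are bounded, and two of the block wave numbers are $O(z)$. The term is $O(z^2)$.
- If they lie in the same block, all block wave numbers are bounded. By (H), $(z-l)J$ for that block has degree at most one in one of $z,l$ and at most zero in the other. Its denominator separates in $z$ and $l$. So $(z-l)J=O(z)$, and the term is again $O(z^2)$.

Equation (2.7) now gives $A_1=O(z)$ and $A_0=O(z)$.

Thus $A_0+A_1l$ has degree at most one in each variable. It is symmetric, because any permuted copy is another remainder of $K_n$ modulo $\Delta_2$. A change $u\mapsto u+\Phi_n$ replaces $K_n$ by this first-order symbol.

Finally, $\Delta_2$ has degree one in each $k_i$ and degree two in each $l_j$. Hence (2.5) gives (H) at order $n$. ∎

### 2.4 The Residue Formula and Convergence

We work with the equation of Lemma 3. For a pair of waves $(k',\xi')$ and $(l',\eta')$, write $\langle R\rangle\xi=(I\otimes\eta')R(\xi\otimes\xi')$. Define a variation of the other amplitudes by
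$$\delta\xi_i=\frac{\langle R(k_i,k')\rangle\,\xi_i}{2(k'-k_i)},\qquad \delta\eta_j=\frac{\eta_j\,\langle R^\dagger(l_j,k')\rangle}{2(l_j-k')}.\tag{2.8}$$

**Lemma 4.** *Let $\delta_i$ be the variation (2.8) for the pair $(k_i,\xi_i)$, $(l_n,\eta_n)$. Then*
$$J_n=\sum_{i=1}^n\frac{\delta_iJ_{n-1}}{k_i-l_n},\tag{2.9}$$
*where $J_{n-1}$ is formed from the other $2n-3$ waves.*

*Proof.* Let $W$ be the part of the series bilinear in $\xi',\eta'$. It solves the equation linearized about the series of the other waves, with a source. In that source $\xi'$ and $\eta'$ belong to different blocks, so the source has no pole at $l'=k'$.

As $l'\to k'$, the wave number and frequency of the pair tend to zero. Therefore $W^0=\lim(k'-l')W$ solves the homogeneous linearized equation.

Such a solution is determined by its terms linear in the other waves, since each higher coefficient is found by dividing by a nonzero $\Delta_2$. From $J_2=K_2/\Delta_2$ and its conjugate, these linear terms are (2.8). Hence $W^0$ is the variation of the series under (2.8).

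By (H), $J_n$ vanishes as $l_n\to\infty$ and has only simple poles in $l_n$, at the $k_i$. It therefore equals the sum of its polar parts, which is (2.9). ∎

**Lemma 5.** *Let the $k_i$ lie in a compact subset of the open upper half-plane, and the $l_j$ in its mirror image. Then $\|J_n\|\le C^n\,n!\,(n-1)!$.*

*Proof.* By (H), $J_n$ is holomorphic when each $k_i$ varies in a disc of small fixed radius about its given value. Its value is its average over the product of these discs.

Iterating (2.9) gives $\prod_{m=2}^nm(2m-3)\le2^nn!(n-1)!$ terms. Each is bounded by $C^n$ times a product of factors $|k_i-k_h|^{-1}$. There is at most one such factor per step. In it, $k_i$ is the variable removed at that step, and $k_h$ is a variable that remains.

Average over the variables in the order of their removal. At its turn, each variable occurs in at most one singular factor. The average of $|k-k'|^{-1}$ over a disc of fixed radius is bounded uniformly in $k'$. Each term therefore has average at most $C^n$, after enlarging $C$. ∎

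*Proof of Theorem 2.* Injectivity was proved in Section 2.2, and surjectivity in Lemma 3. It remains to bound the orders and prove convergence.

The polynomial $\Delta_j$ has degree at most $j-1$ in each $k$ and at most $j$ in each $l$. By (H), $\Delta_jJ_n$ has degree at most $j-1$ in every variable. Induction on $n$ in (2.6) gives the same bound for $K_n^{(j)}$. So the nonlinear part of $K^{(j)}$ depends only on derivatives of order below $j$.

Choose $j$ distinct wave numbers $k_i$ in the upper half-plane and put $l_i=\bar k_i$. Keep the amplitudes $\xi_i$ and $\eta_i$ independent. In the series for $u$, the coefficient $J_n$ occurs with the factor $1/(n!(n-1)!)$. By Lemma 5, the series and its derivatives converge for small amplitudes.

At $x=t=\tau=0$, the map
$$(\xi,\eta)\longmapsto(\partial_x^mu,\ \partial_x^m\bar u)_{0\le m<j}$$
is holomorphic. Its differential consists of Vandermonde matrices, so it is locally invertible. The nonlinear part of $K^{(j)}$, composed with this map, is the convergent series $iu_\tau-(-i\partial_x)^ju$. That nonlinear part therefore converges. The case $j=2$ is $F$ itself. ∎

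## 3. Families of Integrable Coupled NLS Equations

By Theorem 2, it suffices to exhibit $R$. The nonlinearity is then given by (2.9) and $K_n=\Delta_2J_n-M_n$.

### 3.1 The Isotropic Type

**Theorem 3.** *For $N\ge2$, the $U(N)$-invariant integrable first-order equations are exactly those that Theorem 2 associates with*
$$R=b(k_1)y(k_2)(I+P)+(k_1-k_2)m(k_2)I\tag{3.1}$$
*or*
$$R=c\,(k_1-k_2)m(k_2)I.\tag{3.2}$$
*Here $b,m,y$ are real polynomials of degrees at most $1,1,2$ respectively, and $c\in\mathbb C$.*

*Proof.* By uniqueness, the equation is invariant exactly when $R=XI+ZP$ with scalar polynomials $X,Z$. Admissibility means $X(k,k)=Z(k,k)$. Put $W=X-\bar X$, where the bar conjugates coefficients. Then $\mathcal Y$ is the sum of
$$(k_3-k_1)\big[X_{12}W_{23}I+X_{12}(Z-\bar Z)_{23}P_{23}+Z_{12}W_{23}P_{12}\big]+E\,P_{12}P_{23}$$
and its image under $2\leftrightarrow3$, where
$$E=(k_2-k_3)Z_{12}Z_{13}+(k_3-k_1)Z_{12}Z_{23}+(k_1-k_2)\bar Z_{32}Z_{13}.$$

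The six permutations are linearly independent for $N\ge3$. For $N=2$, their only relation is the antisymmetrizer. In both cases $\mathcal Y=0$ implies that the coefficients of $P_{12}$ and $P_{13}$ agree:
$$(k_3-k_1)Z_{12}W_{23}=(k_2-k_1)Z_{13}W_{32}.$$
Suppose these coefficients are nonzero. Setting $k_2=k_1$ gives $Z(k,k)=0$, and hence $W(k,k)=0$. The degree bounds give $Z_{12}=(k_1-k_2)f(k_2)$ and $W_{12}=(k_1-k_2)g(k_2)$. The equality becomes $f(k_2)g(k_3)=-f(k_3)g(k_2)$, so $fg=0$. This is a contradiction. Thus all six coefficients vanish, for every $N\ge2$.

Let $Z\ne0$. Then $W=0$. If $Z_{12}=(k_1-k_2)f(k_2)$, the equation $E=0$ reduces to $\bar f(k_2)f(k_3)=0$, which is impossible. So $Z(k,k)\not\equiv0$, and setting $k_3=k_1$ in $E=0$ gives $Z=\bar Z$.

Since $Z$ is affine in its first argument,
$$(k_2-k_3)Z_{12}+(k_1-k_2)Z_{32}=(k_1-k_3)Z_{22}.$$
Hence $E=0$ becomes $Z_{13}Z_{22}=Z_{12}Z_{23}$. This says that $Z=b(k_1)y(k_2)$. The real polynomial $X-Z$ vanishes on the diagonal, which gives (3.1).

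Let $Z=0$. Then $X=(k_1-k_2)f(k_2)$, and the coefficient of $I$ vanishes exactly when $f(k_2)\bar f(k_3)=f(k_3)\bar f(k_2)$. This gives (3.2).

Conversely, the same formulas show that all six coefficients vanish for (3.1) and (3.2). ∎

The Manakov system has constant $R$, proportional to $I+P$. By Theorem 1, so does type II of [1].

### 3.2 The Jordan and Trigonometric Types

For a constant $R=L$, condition (1.2) is equivalent to
$$[L_{12},L_{13}]+L_{12}L_{23}-L_{23}^\dagger L_{12}=0.$$
This is the Jordan triple identity, and we recover the cubic systems of [7, 8].

Given any such $L$, take $R=b(k_1)y(k_2)L$, with $b,y$ as in Theorem 3. Writing $b_i=b(k_i)$ and $y_i=y(k_i)$, we find
$$\mathcal Y=b_1y_2y_3\big[(k_3-k_2)b_1+(k_1-k_3)b_2+(k_2-k_1)b_3\big][L_{12},L_{13}]=0.$$
Every nonzero Hermitian Jordan triple system thus gives a four-parameter family of analytic integrable equations.

An anisotropic family is
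$$R=y(k_2)\Big[(k_1k_2+\gamma^2)(I+P)+i\gamma(k_1-k_2)\sum_{a<b}(E_{ab}\otimes E_{ba}-E_{ba}\otimes E_{ab})\Big].$$
Here the $E_{ab}$ are matrix units, $\gamma\neq0$ is real, and $y$ is real and affine. We have $R=R^\dagger$. With $k=\gamma\tan\theta$, the bracket divided by $k_1-k_2$ is the standard trigonometric $r$-matrix [15] plus a scalar. Neither the scalar nor the factor $y(k_2)$ affects (1.3).

### 3.3 The Saturable Type

**Theorem 4.** *Equation (1.4) is integrable. It is not equivalent to the Manakov system, and hence not to type II of [1].*

*Proof.* We use an eigenfunction substitution, in the spirit of Tsuchida's inverse Miura maps [16]. The Manakov system $iq_t+q_{xx}+2s|q|^2q=0$ has the Lax pair
$$\begin{aligned}\psi_x&=-\zeta\psi-s\,\bar q\cdot\chi,&\chi_x&=q\psi,\\ i\psi_t&=\psi_{xx}+2s|q|^2\psi,\qquad&i\chi_t&=-(\zeta q+q_x)\psi-s(\bar q\cdot\chi)q.\end{aligned}\tag{3.3}$$
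Set $\zeta=\kappa=\sqrt{\mu/s}$, and define
$$u=\chi/\bar\psi,\qquad Q=q\psi/\bar\psi,\qquad w=\psi_x/\psi.$$
The $x$-equations give $Q=u_x+\bar wu$ and $w=-\kappa-s\bar Q\cdot u$. Hence
$$w=-\frac{\kappa+s\,\bar u_x\cdot u}{1+s|u|^2}.$$
The $t$-equations give
$$\begin{aligned}iu_t&=-Q_x+(2w-\bar w)Q+(\bar w_x+\bar w^2+2s|Q|^2)u\\&=-u_{xx}+2(w-\bar w)u_x+2(|w|^2+s|Q|^2)u.\end{aligned}$$
Moreover,
$$w-\bar w=\frac{2is\,\mathrm{Im}(\bar u\cdot u_x)}{1+s|u|^2},\qquad |w|^2+s|Q|^2=s|u_x|^2+\frac{\kappa^2-s^2|\bar u\cdot u_x|^2}{1+s|u|^2}.$$
It follows that $e^{2i\kappa^2t}u$ satisfies (1.4).

The third Manakov flow $q_\tau=q_{xxx}+\cdots$ also extends to a linear flow on $(\psi,\chi)$ that commutes with (3.3). Its coefficients are phase-covariant differential polynomials in $q$ and $\bar q$. So $u_\tau$ is a polynomial in $u$, the quantities
$$(\psi/\bar\psi)\,\partial_x^jq=(\partial_x-w+\bar w)^jQ,$$
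and their conjugates. It is therefore a local flow for $u$. Since $Q=u_x-\kappa u+\cdots$, its linear part is $u_{xxx}$. This proves integrability.

The cubic terms of (1.4) give
$$R=-2(\mu+sk_2^2)(I+P)-4sk_2(k_1-k_2)I.$$
This is not constant, so Theorem 1 proves inequivalence. Rescalings, Galilean boosts and constant linear changes of $u$ cannot make it constant either. ∎

For $N=1$, (1.4) is the uniaxial Landau–Lifshitz equation in a stereographic coordinate, up to a phase rotation.

## 4. Solutions of the Integrable Equations

### 4.1 Solutions of the General Equation

Take any equation of Theorem 2 and finitely many wave numbers $k_i$ in the upper half-plane. Put $l_i=\bar k_i$ and $\eta_i=\bar\xi_i$. Then (2.9) gives every coefficient of the dressing series in terms of $R$ alone.

By Lemma 5, the series converges to a solution wherever the quantities $|\xi_ie^{i(k_ix-k_i^2t)}|$ are small. At each time, this includes a half-line $x>x_0(t)$.

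### 4.2 Multisolitons of the Saturable Type

Choose distinct numbers $\zeta_1,\dots,\zeta_n$ with positive real parts, and nonzero vectors $c_j\in\mathbb C^{N+1}$. Put
$$\Psi_0(\zeta)=\mathrm{diag}(e^{-\zeta x-i\zeta^2t},1,\dots,1).$$
Starting from $G_0=I$, define
$$G_j(\zeta)=\Big(I-\frac{2\,\mathrm{Re}\,\zeta_j}{\zeta+\bar\zeta_j}\,\Pi_j\Big)G_{j-1}(\zeta).$$
Here $\Pi_j$ is the orthogonal projector onto $G_{j-1}(\zeta_j)\Psi_0(\zeta_j)c_j$, for the Hermitian form $|\psi|^2+s|\chi|^2$. By the Zakharov–Shabat dressing construction [17], $G_n\Psi_0$ solves (3.3) for a Manakov multisoliton.

Write the first column of $G_n(\kappa)$ as $(g,h)$, with $g\in\mathbb C$ and $h\in\mathbb C^N$. The substitution of Section 3.3 gives the solution
$$u=h/\bar g\tag{4.1}$$
of (1.4). Since $\|\Pi_j\|=1$,
$$|g-1|\le\prod_{j=1}^n\Big(1+\frac{2\,\mathrm{Re}\,\zeta_j}{|\kappa+\bar\zeta_j|}\Big)-1.$$
If the product is less than $2$, then (4.1) is smooth and bounded for all $x$ and $t$. For fixed $\mu$ and $\zeta_j$, this holds whenever $s$ is small enough.

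For $n=1$ and real $\zeta_1=a<\kappa$, a translation brings the soliton to the form
$$u=\frac{a}{\sqrt{\mu-sa^2}}\,\mathrm{sech}(ax)\,e^{ia^2t}\,\mathbf e,\qquad|\mathbf e|=1.$$

## 5. Concluding Remarks

For any number of components, the integrable equations (1.1) are classified by one quadratic condition on their cubic terms. The higher terms meet no further obstruction. In the first-order class they are unique and convergent, and one higher symmetry implies a full analytic hierarchy.

The results are local near $u=0$. They assume phase invariance, equal dispersions, no linear terms in $F$, and a symmetry with scalar linear part. Theorem 1 is a statement about formal series, and convergence is proved only in the first-order class.

We have solved (1.2) completely only in the isotropic first-order case. Listing its anisotropic solutions is now a finite algebraic problem for each $N$. We have not constructed a Lax pair for a general $R$.
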